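# Learning low-rank matrices from $O(n)$ entries: a proof by symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keshavan, Montanari and Oh proved that $O(n)$ random entries determine a low-rank matrix with bounded factors up to a small root mean square error. We give a half-page proof using the symmetry of independent samples and one application of Markov's inequality. It needs no discretization or concentration inequality, and it has no parameter to optimize. It also removes the logarithm from their bound, which gives the optimal rate for each fixed rank.

## 1. Statement

Let
$$\mathcal F_r=\{UV:\ U\in[-1,1]^{n\times r},\ V\in[-1,1]^{r\times m}\}.$$
Matrices in $\mathcal F_r$ have entries in $[-r,r]$. A *position* is an element $z\in[n]\times[m]$. The observed set $E$ is a uniformly random set of $s\ge1$ positions. Put
$$d=r(n+m),\qquad t=\frac sd,\qquad D(M,\widehat M)=\Big(\frac1{nm}\sum_z|M_z-\widehat M_z|^2\Big)^{1/2}.$$
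Thus $d$ is the number of factor entries and $t$ is the number of observations per factor entry. In the notation of [1], $m=\alpha n$, $s=\epsilon n$ and $t=\tilde\epsilon$.

**Theorem A** (Keshavan, Montanari and Oh [1, Theorem I.1]). *Let $t\ge0.15$. Let $M=UV\in\mathcal F_r$ be independent of $E$, where $U$ and $V$ are independent and each has i.i.d. entries. With high probability as $n\to\infty$, every $\widehat M\in\mathcal F_r$ with $|M_z-\widehat M_z|\le\Delta$ for all $z\in E$ satisfies*
$$D(M,\widehat M)\le\Delta+\frac{2r\log(10t)}{\sqrt t}.$$

The statement in [1] has no condition on $t$, but its proof assumes $t>1.5$. Some condition is necessary: Section 5 shows that the statement is false for $t\le0.14$.

We prove the following stronger result.

**Theorem 1.** *Let $M$ be any $n\times m$ matrix with entries in $[-r,r]$. With probability at least $1-d!/d^d$ over $E$, every $\widehat M\in\mathcal F_r$ satisfies*
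$$D(M,\widehat M)\le\max_{z\in E}|M_z-\widehat M_z|+r\sqrt{\frac{32}{t}}.$$

The failure probability is at most $2^{1-d}$, since $(d-1)!\le(d/2)^{d-1}$ by the AM–GM inequality.

## 2. Previous work and what is new

**The original proof.** The proof in [1] counts matrices over a finite alphabet by the method of types. It relaxes the resulting entropy optimization problem, quantizes the factors, and optimizes the alphabet size.

**The simplest earlier route.** The simplest earlier argument we know replaces the types by the Occam's razor union bound [2]. We regard it as folklore. It runs as follows.

1. Fix $\Delta$ and round each factor entry to an $N$-point grid.
2. Bound by $e^{-sx}$ the probability that $E$ misses all errors above $\Delta+2r/N$ of a grid matrix that has a fraction at least $x$ of them.
3. Choose $x=(1+\log N)/t$ and take a union bound over the $N^d$ grid matrices.
4. Convert to $D$ and undo the rounding, obtaining $D\le\Delta+4r/N+2r\sqrt{(1+\log N)/t}$.
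5. Choose an integer $N$ of order $\sqrt t$ and estimate the result.

**Other methods.** Uniform bounds also follow from counting sign patterns [3] and from Rademacher complexity [4]. For sampling along an expander, they follow from Grothendieck's inequality [5]. Applied directly to the squared loss, these bounds give only the rate $t^{-1/4}$ for $D$ when $\Delta=0$.

Foygel and Srebro [6] reach $t^{-1/2}$, up to logarithms, for least squares over a max-norm ball. They combine [4] with a general theorem on smooth losses [7]. Keshavan, Montanari and Oh [8, Theorem 1.1] obtain $t^{-1/2}$ without a logarithm for one particular estimator, a trimmed singular value decomposition, through a spectral analysis of sparse random matrices. Both results have better dependence on $r$ than Theorems A and 1, and both rest on much longer arguments. Results on exact recovery, such as [9, 10], require at least order $n\log n$ entries.

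**What is new.** Our contribution is the proof. We consider the fraction of a matrix's errors that exceed its own largest observed error, and we take the $d$-th moment of that fraction. This choice has three effects.

- The moment is bounded by symmetry alone, so no tail estimate is needed.
- The quantity involves neither $\Delta$ nor a scale. One use of Markov's inequality, in place of the union bound, therefore covers all matrices, tolerances and scales at once. There is no grid, and no $N$ or $x$ to choose.
- The exponent $d$ matches the exponent in the volume of a $d$-dimensional box. Taking a $d$-th root cancels both, so no logarithm appears.

The logarithm could also be removed from the grid proof, but at the cost of a sequence of grids and a further union bound over them.

**Credit for the ingredients.** The symmetry argument for order statistics is classical in the theory of tolerance limits [11] and conformal prediction. Averaging over a prior and using the volume of a neighborhood is the PAC-Bayesian idea of Shawe-Taylor and Williamson [12] and McAllester [13]. Sharma et al. [14] combine these two ideas to bound the coverage of randomized prediction sets. Madhow and Wang [15] use volumes of parameter boxes to analyze a random interpolator at a fixed tolerance. We are not aware of an earlier appearance of the $d$-th moment argument below. Our proofs use none of the cited results.

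## 3. Proof of Theorem 1

Call $|X_z-M_z|$ the *error* of a matrix $X$ at $z$. Let $p(X)$ be the fraction of all $nm$ positions at which the error of $X$ is strictly larger than its maximum error on $E$.

**Step 1: symmetry.** Fix $X$. Generate $E$ by drawing independent uniform positions $z_1,z_2,\dots$ until $s$ distinct ones have appeared, so that $z_1,\dots,z_s\in E$. Independently, draw $d$ more independent uniform positions $w_1,\dots,w_d$.

Given $E$, the number $p(X)^d$ is the probability that every $w_j$ has larger error than every position of $E$. In that event every $w_j$ has larger error than each of $z_1,\dots,z_s$. Among these $s+d$ i.i.d. draws, at most one set of $d$ draws can strictly beat all the others, and each set is equally likely to do so. Hence
$$\mathbb E\,p(X)^d\le\binom{s+d}{d}^{-1}\le\frac{d!}{s^d}.$$

**Step 2: averaging.** Let $\mu$ be the law of $X=UV$ when the $d$ factor entries are independent and uniform on $[-1,1]$. Integrate the last bound against $\mu$ and apply Markov's inequality. With probability at least $1-t^d\,d!/s^d=1-d!/d^d$, the set $E$ satisfies
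$$\int p(X)^d\,\mathrm d\mu(X)\le t^{-d}.\tag{1}$$
Fix such a set $E$.

**Step 3: a box around $\widehat M$.** Let $\widehat M\in\mathcal F_r$, and let $\Delta$ be its maximum error on $E$. For $0<h\le2r$, let $q(h)$ be the fraction of positions where its error exceeds $\Delta+h$.

With $\mu$-probability at least $(h/(8r))^d$, every factor entry of $X$ is within $h/(4r)$ of the corresponding factor entry of $\widehat M$. Such an $X$ is entrywise within $h/2$ of $\widehat M$, because $|uv-u'v'|\le|u-u'|+|v-v'|$ on $[-1,1]$. Its error is therefore at most $\Delta+h/2$ on $E$, and greater than $\Delta+h/2$ at each position counted by $q(h)$. So $p(X)\ge q(h)$, and (1) gives
$$\Big(\frac h{8r}\Big)^d q(h)^d\le t^{-d},\qquad\text{that is,}\qquad h\,q(h)\le\frac{8r}t.$$

The excess errors $g_z=\max\{|\widehat M_z-M_z|-\Delta,\,0\}$ lie in $[0,2r]$, so
$$\frac1{nm}\sum_z g_z^2=\int_0^{2r}2h\,q(h)\,\mathrm dh\le\frac{32r^2}t.$$
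Since $|\widehat M_z-M_z|\le\Delta+g_z$, the triangle inequality gives $D(M,\widehat M)\le\Delta+r\sqrt{32/t}$. ∎

## 4. Proof of Theorem A

If $t\ge4$, condition on $M$ and apply Theorem 1, noting that $\sqrt{32}<6<2\log(10t)$.

If $0.15\le t\le4$, the claimed bound follows from the trivial bound $D\le2r$. Indeed, $\log(10t)-\sqrt t$ is increasing on $(0,4]$, and it is positive at $0.15$ because $\log1.5>0.4>\sqrt{0.15}$. ∎

## 5. Complements

Nothing in this section is needed for the proofs above.

**The rate is optimal for fixed rank.** The factor $t^{-1/2}$ in Theorem 1 cannot be improved, however the observed set is chosen.

**Proposition 2.** *Let $n\le m$, let $m/2\le s\le nm/2$, and let $M=0$. For every set $E$ of $s$ positions, some $\widehat M\in\mathcal F_r$ agrees with $M$ on $E$ and satisfies $D(M,\widehat M)\ge\frac14\sqrt{r/t}$.*

*Proof.* Put $k=\lfloor nm/(2s)\rfloor$, so that $1\le k\le n$ and $k\ge nm/(4s)$. The $k$ rows with the fewest observations contain at most $ks/n\le m/2$ observations in total. Hence at least $m/2$ columns have no observation in these rows.

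Let every column of $U$ be the indicator of these rows, and let every row of $V$ be the indicator of these columns. Then $\widehat M=UV$ vanishes on $E$, and
$$D(M,\widehat M)^2\ge\frac{r^2k}{2n}\ge\frac{r^2m}{8s}\ge\frac{r^2(n+m)}{16s}=\frac r{16t}.\qquad∎$$

**Theorem A fails for $t\le0.14$.** Take $r=1$ and $m=n/4$, and let all factor entries of $M$ equal $1$. Then $s=1.25\,tn\le0.175\,n$, so at least $0.825\,n$ rows are unobserved. Negating these rows gives a matrix $\widehat M\in\mathcal F_1$ that agrees with $M$ on $E$ and has $D\ge2\sqrt{0.825}>1.8$. However, $2\log(10t)/\sqrt t$ is increasing on $(0,0.14]$ and is less than $1.8$ at $t=0.14$.

**One sample works for all targets.** If $M,\widehat M\in\mathcal F_r$, then $\widehat M-M\in\mathcal F_{2r}$. Apply Theorem 1 to the zero matrix, with $2r$ in place of $r$. With probability at least $1-2^{1-2d}$, all pairs $M,\widehat M\in\mathcal F_r$ simultaneously satisfy
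$$D(M,\widehat M)\le\max_{z\in E}|M_z-\widehat M_z|+\frac{16r}{\sqrt t}.$$
In this form the target $M$ may even depend on $E$.
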